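\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypo}{Hypothesis}
\newtheorem{notation}{Notation}
\newtheorem*{rem}{Remark}

\def\eps{\varepsilon}
\def\d{\partial}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\rhod{\rho_{\rm d}}
\def\rhond{\rho_{\rm od}}
\def\rhodom{\rho^{\rm dom}}
\def\Psidom{\Psi^{\rm dom}}
\def\op{_\sharp}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\par\nopagebreak\noindent}

\title{A short derivation of rate equations from the Bloch model
with almost degenerate energy levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bid\'egaray-Fesquet, Castella, Dumas and Gisclon showed that the populations of
an atom with almost degenerate levels, weakly coupled to a fast quasiperiodic
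wave, approximately obey rate equations. We give a short proof of their theorem.
Once averaged over a time window of length $\eps$, the populations solve an
autonomous rate equation up to a small source term. This one observation
replaces the expansion of the coherences, the passage to time-dependent rates
and the averaging by integration by parts. The positivity of the density matrix
is not used, and the error is estimated in $l^1$ instead of $l^2$.

The original statement needs a correction when the decay exponent in its
hypotheses is small. We prove it for every value of that exponent for which it
is true, and give a two-level counterexample for all other values.
\end{abstract}

\section{Introduction}

When the coherences of a driven atom relax much faster than its populations, the
Bloch equations are commonly replaced by rate equations for the populations
alone. This reduction was justified for fixed energy levels in \cite{BCD}, and
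for almost degenerate levels and quasiperiodic waves in \cite{BCDG}. The purpose
of this article is a simpler, self-contained proof of the main theorem of the
second paper \cite[Theorem~6]{BCDG}.

\subsection{Bloch equations}

The levels are indexed by $\N$ or by a finite subset of $\N$. For $0<\eps\leq1$,
the density matrix solves
\begin{equation}
\label{bloch}
\eps^2\d_t\rho(t,n,m)=-i\omega_\eps(n,m)\rho(t,n,m)+Q_\eps(\rho)(n,m)
+i\eps\,\phi\Big(\frac t{\eps^2}\Big)[V,\rho(t)](n,m).
\end{equation}
Here $V$ is the Hermitian dipole matrix. Level $n$ has energy
$\omega(n)+\eps^p\delta(n)$, with $p>0$, so that
$\omega_\eps(n,m)=\omega(n,m)+\eps^p\delta(n,m)$, where
$\omega(n,m)=\omega(n)-\omega(m)$ and $\delta(n,m)=\delta(n)-\delta(m)$. The
relaxation terms are
\begin{align*}
Q_\eps(\rho)(n,m)&=-\eps^\mu\gamma(n,m)\rho(n,m)\qquad(n\neq m),\\
Q_\eps(\rho)(n,n)&=\eps^2\sum_k\big(W(k,n)\rho(k,k)-W(n,k)\rho(n,n)\big),
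\end{align*}
with $0\leq\mu<1/2$, $W\geq0$, $\gamma$ symmetric and $\gamma(n,n)=0$. The wave
is real and quasiperiodic, with frequency vector $\omega\in\R^r$:
\begin{equation}
\label{fourier}
\phi(\tau)=\sum_{\alpha\in\Z^r}\phi_\alpha e^{i\alpha\cdot\omega\tau},
\qquad\phi_{-\alpha}=\phi_\alpha^*.
\end{equation}
We write $\rhod$ for the diagonal part of $\rho$ (the populations) and $\rhond$
for its off-diagonal part (the coherences). Initially, $\rhond(0)=0$.

\subsection{Rate equations}

\begin{notation}
Given rates $A(n,k)$, $n\neq k$, we set
\[
(A\op x)(n):=\sum_{k\neq n}\big(A(k,n)x(k)-A(n,k)x(n)\big),
\qquad [A]:=\sup_n\sum_{k\neq n}|A(n,k)|.
\]
\end{notation}

The rate equation to be justified is
\begin{equation}
\label{rate}
\d_t\rhodom=(\Psidom+W)\op\,\rhodom,\qquad\rhodom(0)=\rhod(0),
\end{equation}
in which the wave contributes through its exact resonances:
\begin{equation}
\label{psidom}
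\Psidom(n,k):=\frac{2|V(n,k)|^2\,\eps^\mu\gamma(n,k)}
{\eps^{2\mu}\gamma(n,k)^2+\eps^{2p}\delta(n,k)^2}
\sum_{\beta;\ \omega(n,k)+\beta\cdot\omega=0}|\phi_\beta|^2.
\end{equation}

The proof in \cite{BCDG} follows the scheme of \cite{BCD}. It expands the
coherences, derives an equation with delay, and then one with time-dependent
rates. The oscillating part of these rates is computed as a double Fourier
series and removed by an integration by parts. Finally the non-resonant terms
are dropped. The estimates rest on the positivity of the populations and on a
dissipativity property in $l^2$.

We know of no other proof of the theorem. Among later works, \cite{CD} couples
finitely many levels to Maxwell's equations, and \cite{BJT} averages the
equation with time-dependent rates to any order, for analytic forcing. General
bounds for the rotating-wave approximation in open systems, also based on
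integration by parts, are given in \cite{BFGY}.

\subsection{Main results}

\subsubsection{The error estimate}

The hypotheses of \cite{BCDG}, recalled in Section~\ref{Sec_setting}, are a
Diophantine condition and a decay condition on $\phi_\alpha$ and $V$ with an
exponent $N_\eta>2\mu/p$. The stated conclusion is
\begin{equation}
\label{goal}
\|\rhod-\rhodom\|_{L^\infty([0,T],l^2)}\leq C(\eps^\mu+\eps^{1-2\mu}).
\end{equation}
For $\mu>0$, set $N_*:=\min(2,\,1/\mu-1)$, which lies in $(1,2]$. We prove the
following.
\begin{itemize}
\item[(i)] If $\mu=0$ or $N_\eta\geq N_*$, then \eqref{goal} holds, even in the
$l^1$ norm (Theorem~\ref{Th_main}). This covers all admissible $N_\eta$ when
$p\leq\mu$.
\item[(ii)] If $\mu>0$ and $2\mu/p<N_\eta<N_*$, then \eqref{goal} is false in
general (Proposition~\ref{Pr_counter}).
\end{itemize}
So the restriction in (i) comes from the statement and not from our method. In
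\cite[Section~5.2]{BCDG}, a lower bound on a small divisor is inserted to the
first power in a denominator containing its square. With the square restored,
that argument requires $N_\eta\geq2$.

\subsubsection{The method}

The populations satisfy an exact equation whose memory lasts for a time
$\eps^{2-\mu}$, and they vary on times no shorter than $\eps^\mu$. We average
this equation over a window of the intermediate length $\eps$. Across the
window, the whole density matrix stays close to one diagonal matrix, which can
be taken out of the integral. What remains is a scalar, the local
autocorrelation of the wave. Thus a single substitution removes the coherences,
the delay and the oscillations. Since a rate equation is contractive in $l^1$,
the error estimate follows, and it also provides the a priori bound on $\rho$.

The individual tools are classical. The exact equation is of Nakajima--Zwanzig
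type \cite{Zw}. Local averages go back to Eckhaus in averaging theory (see
\cite{SV}), and are known as time coarse-graining for open quantum systems
\cite{MABL,ML}. Smooth windows are a standard way to accelerate quasiperiodic
averages \cite{DY}. The pigeonhole argument in Lemma~\ref{Lm_wave} adapts an
idea of R\"ussmann \cite{Ru}; see \cite{TZZ} for related counting arguments. The
two cases in Section~\ref{Sec_main} are those of \cite[Lemma~7]{BCDG}. No result
from these works is used below.

\subsection{Outline}

Section~\ref{Sec_setting} lists the assumptions. The exact equation is written
in Section~\ref{Sec_exact} and averaged in Section~\ref{Sec_ave}. The main
theorem follows in Section~\ref{Sec_main}. Section~\ref{Sec_counter} contains
the counterexample, which the proof does not need. The contraction property of
rate equations is checked in the Appendix.

\section{Functional setting}
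\label{Sec_setting}

We write $\|\cdot\|$ for the sum of the moduli of the entries of a matrix, and
for the associated operator norm. Diagonal matrices are identified with vectors
of $l^1$. Throughout, the sequences $\omega(n)$, $\delta(n)$ and $\gamma(n,m)$
are real and bounded, and
\[
\gamma_0:=\inf_{n\neq m}\gamma(n,m)>0,\quad
\sup_k\sum_n|V(n,k)|<\infty,\quad [W]<\infty,\quad\|\rho(0)\|<\infty.
\]
We assume $\phi\in L^\infty(\R)$ and $\sum|\phi_\alpha|^2<\infty$. The series
\eqref{fourier} may be understood almost everywhere or in the sense of
distributions. The two specific hypotheses involve a number $\eta>0$ and the
weights
\[
w(\alpha):=(1+|\alpha|)^{r-1+\eta},\qquad
\Lambda(\beta,n,k):=w(\beta)(1+n)^{1+\eta}(1+k)^{1+\eta}.
\]

\begin{hypo}[Small divisors]
\label{H_dioph}
For some $C_\eta>0$,
\begin{align}
|\alpha\cdot\omega|&\geq C_\eta/w(\alpha)&&\text{if }\alpha\neq0,
\label{dioph1}\\
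|\omega(n,k)+\beta\cdot\omega|&\geq C_\eta/\Lambda(\beta,n,k)
&&\text{if }\omega(n,k)+\beta\cdot\omega\neq0.
\label{dioph2}
\end{align}
\end{hypo}

\begin{hypo}[Decay]
\label{H_decay}
For some $N_\eta>2\mu/p$,
\[
\sum_\alpha w(\alpha)^{N_\eta}|\phi_\alpha|^2<\infty,\qquad
\sup_n\sum_k\big((1+n)(1+k)\big)^{(1+\eta)N_\eta}|V(n,k)|^2<\infty.
\]
\end{hypo}

\begin{rem}
These are Hypotheses 1, 2, 4 and 5 of \cite{BCDG}. Hypothesis~2 there is the
case $\beta=0$ of \eqref{dioph2}. It is printed for all pairs $(n,k)$, which
cannot be meant for $n=k$, and we only require it when $\omega(n,k)\neq0$. The
other assumptions of \cite{BCDG} are not needed.
\end{rem}

The following standard fact is proved in the Appendix.

\begin{lemma}
\label{Lm_contr}
We have $\|A\op\|\leq2[A]$. If $A,B\geq0$ and $[A],[B]<\infty$, then for
$t\geq0$,
\[
\|e^{tA\op}\|\leq1,\qquad\|e^{tA\op}-e^{tB\op}\|\leq2t\,[A-B].
\]
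\end{lemma}

Let $P$ be the projection onto diagonal matrices, and let $L\rho:=i[V,\rho]$.
The operator $L$ is bounded and $PLP=0$. Set $h:=\eps^\mu$, and let $\Omega$ be
the entrywise multiplication by
$\Omega(n,m):=-i\omega_\eps(n,m)-h\gamma(n,m)$. Then Eq.~\eqref{bloch} becomes
\begin{equation}
\label{bloch2}
\d_t\rho=\eps^{-2}\Omega\rho+W\op\rhod+\eps^{-1}\phi(t/\eps^2)L\rho.
\end{equation}
This linear equation has bounded coefficients, hence a unique, locally Lipschitz
solution.

We fix $T>0$. Constants $C,c>0$, and those implicit in $O(\cdot)$, may depend on
$T$ and on the data, but not on $\eps$. For $\eps\geq\eps_0>0$ the coefficients
of \eqref{bloch2} are uniformly bounded and all our estimates are trivial. We
may therefore take $\eps$ small.

\section{An exact equation for populations}
\label{Sec_exact}

\begin{proposition}
\label{Pr_exact}
Define $g(t,s):=\phi(t/\eps^2)\phi(t/\eps^2-s)$ and
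$K(s):=PLe^{s\Omega}(1-P)L$. Then $\|K(s)\|\leq Ce^{-\gamma_0hs}$ for $s\geq0$,
and
\begin{equation}
\label{exact}
\d_t\rhod(t)=W\op\rhod(t)+\int_0^{t/\eps^2}g(t,s)K(s)\rho(t-\eps^2s)\,ds.
\end{equation}
Moreover, with $M(t):=\sup_{[0,t]}\|\rho\|$,
\begin{equation}
\label{slow}
\|\rhond(t)\|\leq CM(t)\,\eps/h,\qquad\|\d_t\rhod(t)\|\leq CM(t)/h.
\end{equation}
\end{proposition}

\begin{proof}
Since $\rhond(0)=0$, the off-diagonal part of \eqref{bloch2} gives
\[
\rhond(t)=\eps\int_0^{t/\eps^2}\phi(t/\eps^2-s)\,e^{s\Omega}(1-P)L\rho(t-\eps^2s)\,ds.
\]
Inserting this in the diagonal part,
$\d_t\rhod=W\op\rhod+\eps^{-1}\phi(t/\eps^2)PL\rhond$, we get \eqref{exact}. All
the bounds follow from $\|e^{s\Omega}(1-P)\|\leq e^{-\gamma_0hs}$.
\end{proof}

\section{Local averages of populations}
\label{Sec_ave}

This section compares $\rhod$ with the solution of a rate equation in which all
frequencies of the wave, resonant or not, are kept.

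\begin{proposition}
\label{Pr_ave}
Assume \eqref{dioph1}, and $\sum w(\alpha)^q|\phi_\alpha|^2<\infty$ for some
$q\in(1,2]$. For $n\neq k$, define
\begin{equation}
\label{psi}
\Psi(n,k):=2|V(n,k)|^2\sum_{\beta\in\Z^r}
\frac{h\gamma(n,k)\,|\phi_\beta|^2}
{h^2\gamma(n,k)^2+(\omega_\eps(n,k)+\beta\cdot\omega)^2}.
\end{equation}
Then, for $0\leq t\leq T$,
\[
\|\rhond(t)\|\leq C\eps^{1-\mu},\qquad
\|\rhod(t)-e^{t(\Psi+W)\op}\rhod(0)\|\leq C(\eps^{1-2\mu}+\eps^{q/2-\mu}).
\]
\end{proposition}

Note that $[\Psidom]\leq[\Psi]\leq C/h$. We fix a smooth function $\chi\geq0$,
supported in $[1,2]$, with $\int\chi=1$.

\subsection{The autocorrelation of the wave}

Apart from its boundedness, all we need to know about $\phi$ is the next lemma.

\begin{lemma}
\label{Lm_wave}
Let $R(s):=\sum_\beta|\phi_\beta|^2e^{i\beta\cdot\omega s}$. Under the
assumptions of Proposition~\ref{Pr_ave}, uniformly in $t,s\in\R$,
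\[
\int\chi(u)\,g(t+\eps u,s)\,du=R(s)+O(\eps^{q/2}).
\]
\end{lemma}

\begin{proof}
Set $\hat\chi(\xi):=\int\chi(u)e^{iu\xi}du$. We expand both factors of $g$ by
\eqref{fourier}, writing the second as its complex conjugate. The terms with
equal indices add up to $R(s)$, and the others are bounded in total by
\[
S:=\sum_{\alpha\neq\beta}|\phi_\alpha\phi_\beta|\,
\Big|\hat\chi\Big(\frac{(\alpha-\beta)\cdot\omega}\eps\Big)\Big|.
\]
It suffices to prove $S\leq C\eps^{q/2}$. This also justifies the expansion:
when $S<\infty$, the same computation with $s=0$ shows that the partial sums of
\eqref{fourier} are Cauchy in $L^2_{\rm loc}$.

Let $I$ be an interval of length $2\lambda>0$. List the indices with
$\alpha\cdot\omega\in I$ as $\alpha_0,\alpha_1,\dots$, by non-decreasing length,
and set $b_I^2:=\sum_kw(\alpha_k)^q|\phi_{\alpha_k}|^2$. For $k\geq1$, two of
the indices $\alpha_0,\dots,\alpha_k$ have frequencies within $2\lambda/k$ of
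each other. Their difference has length at most $2|\alpha_k|$, so \eqref{dioph1}
gives $w(\alpha_k)\geq ck/\lambda$. As $q>1$, the Cauchy--Schwarz inequality
yields $\sum_{k\geq1}|\phi_{\alpha_k}|\leq C\lambda^{q/2}b_I$. Also
$|\phi_{\alpha_0}|\leq b_I$, hence
\[
\sum_{k\neq l}|\phi_{\alpha_k}\phi_{\alpha_l}|\leq C(\lambda^{q/2}+\lambda^q)\,b_I^2.
\]
The intervals $[j\lambda,(j+2)\lambda)$, $j\in\Z$, cover each point twice, and
any two points at distance at most $\lambda$ lie together in one of them.
Summing over $j$,
\[
D(\lambda):=\sum_{\alpha\neq\beta;\ |(\alpha-\beta)\cdot\omega|\leq\lambda}
|\phi_\alpha\phi_\beta|\leq C(\lambda^{q/2}+\lambda^q).
\]
Finally $|\hat\chi(\xi)|\leq C(1+|\xi|)^{-4}$ and $q\leq2$, so
$S\leq C\sum_{m\geq1}m^{-4}D(m\eps)\leq C\eps^{q/2}$.
\end{proof}

\begin{rem}
If $\sum w(\alpha)|\phi_\alpha|<\infty$, then $S\leq C\eps$ follows at once from
\eqref{dioph1} and $|\hat\chi(\xi)|\leq C/|\xi|$. This summability is used in
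\cite[Section~4]{BCDG}, although the hypotheses made there do not imply it. The
pigeonhole argument is only needed to do without it.
\end{rem}

\subsection{Proof of Proposition~\ref{Pr_ave}}

Set $M:=M(T+2\eps)$ and $E:=\eps/h^2+\eps^{q/2}/h$. Since $\mu<1/2<q/2$, we have
$E\to0$ as $\eps\to0$. For $0\leq t\leq T$, define the local average
\[
z(t):=\int\chi(u)\,\rhod(t+\eps u)\,du.
\]
By \eqref{slow},
\begin{equation}
\label{frozen}
\|\rho(t')-z(t)\|\leq CM\eps/h\qquad\text{for all }t'\in[t,t+2\eps].
\end{equation}

\step{First step: averaging the exact equation}
We write \eqref{exact} at time $t+\eps u$ and integrate against $\chi(u)$. Since
$u\geq1$, the upper limit of the $s$-integral is at least $1/\eps$. Values
$s>1/\eps$ contribute $O(M\eps/h^2)$, because
\begin{equation}
\label{tail}
\int_{1/\eps}^\infty\|K(s)\|\,ds\leq C\eps\int_0^\infty se^{-\gamma_0hs}ds\leq C\eps/h^2.
\end{equation}
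For $s\leq1/\eps$, the time $t+\eps u-\eps^2s$ lies in $[t,t+2\eps]$. By
\eqref{frozen} and $\int_0^\infty\|K\|\leq C/h$, replacing $\rho$ at that time
by $z(t)$ costs $O(M\eps/h^2)$ as well. Therefore
\[
\d_tz(t)=W\op z(t)+\int_0^{1/\eps}\Big(\int\chi(u)g(t+\eps u,s)\,du\Big)K(s)z(t)\,ds
+O(M\eps/h^2).
\]
We apply Lemma~\ref{Lm_wave}, then \eqref{tail} once more, and obtain
\begin{equation}
\label{eqz}
\d_tz(t)=W\op z(t)+\int_0^\infty R(s)K(s)z(t)\,ds+O(ME).
\end{equation}

\step{Second step: identifying the rates}
As $z$ is diagonal, $(Lz)(n,k)=iV(n,k)(z(k)-z(n))$. Using
$\Omega(k,n)=\Omega(n,k)^*$, we find
\[
(K(s)z)(n)=\sum_{k\neq n}2|V(n,k)|^2\re\big(e^{s\Omega(n,k)}\big)\,(z(k)-z(n)).
\]
The function $R$ is real and even, so
\[
\int_0^\infty R(s)\re\big(e^{s\Omega(n,k)}\big)\,ds
=\re\sum_\beta\frac{|\phi_\beta|^2}
{h\gamma(n,k)+i(\omega_\eps(n,k)+\beta\cdot\omega)}.
\]
This is the sum in \eqref{psi}, and it is symmetric in $(n,k)$. Thus
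\eqref{eqz} is the equation $\d_tz=(\Psi+W)\op z+O(ME)$.

\step{Third step: conclusion}
By \eqref{frozen}, $z(0)=\rhod(0)+O(ME)$. Duhamel's formula and
Lemma~\ref{Lm_contr} then give
\begin{equation}
\label{zest}
\|z(t)-e^{t(\Psi+W)\op}\rhod(0)\|\leq CME,\qquad0\leq t\leq T.
\end{equation}
The intervals $[t,t+2\eps]$ cover $[0,T+2\eps]$, so \eqref{frozen} and
\eqref{zest} imply $M\leq\|\rho(0)\|+CME$. Hence $M\leq2\|\rho(0)\|$ for small
$\eps$. The proposition now follows from \eqref{slow}, \eqref{frozen} and
\eqref{zest}. \qed

\section{Discarding non-resonant frequencies: the main theorem}
\label{Sec_main}

\begin{theorem}
\label{Th_main}
Let $0\leq\mu<1/2$ and $p>0$, and assume Hypotheses~\ref{H_dioph} and
\ref{H_decay}. If $\mu=0$ or $N_\eta>1$, then
$\|\rhond\|_{L^\infty([0,T],l^1)}\leq C\eps^{1-\mu}$ and
\[
\|\rhod-\rhodom\|_{L^\infty([0,T],l^1)}
\leq C\big(\eps^\mu+\eps^{1-2\mu}+\eps^{(N_\eta-1)\mu}\big).
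\]
In particular, \eqref{goal} holds whenever $\mu=0$ or $N_\eta\geq N_*$.
\end{theorem}

\begin{proof}
Suppose that $N_\eta>1$, and set $q:=\min(N_\eta,2)$. The difference
$\Psi-\Psidom$ consists of the terms of \eqref{psi} for which
$d:=\omega(n,k)+\beta\cdot\omega$ is not zero. For such a term,
$1/|d|\leq C\Lambda$ by \eqref{dioph2}, where $\Lambda=\Lambda(\beta,n,k)\geq1$.
We estimate
\[
\ell:=\frac{h\gamma(n,k)}{h^2\gamma(n,k)^2+(d+\eps^p\delta(n,k))^2}.
\]
If $|d|\geq2\eps^p|\delta(n,k)|$, then
\[
\ell\leq\frac{Ch}{h^2+d^2}\leq\frac{Ch}{h^{2-q}|d|^q}\leq Ch^{q-1}\Lambda^{N_\eta}.
\]
Otherwise $\eps^p\Lambda\geq c$, and since $pN_\eta>2\mu$,
\[
\ell\leq C/h\leq C(\eps^p\Lambda)^{N_\eta}/h\leq Ch\Lambda^{N_\eta}
\leq Ch^{q-1}\Lambda^{N_\eta}.
\]
Hypothesis~\ref{H_decay} now gives $[\Psi-\Psidom]\leq Ch^{q-1}$. By
Proposition~\ref{Pr_ave} and Lemma~\ref{Lm_contr}, for $t\leq T$,
\[
\|\rhod(t)-\rhodom(t)\|\leq C\big(\eps^{1-2\mu}+\eps^{q/2-\mu}+\eps^{(q-1)\mu}\big).
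\]
As $q/2-\mu\geq(q-1)\mu$, this is the stated bound. The bound on $\rhond$ is
part of Proposition~\ref{Pr_ave}.

If $\mu=0$, the theorem only asserts that $\rhond=O(\eps)$ and that
$\rhod-\rhodom$ is bounded. For any $N_\eta$, \eqref{slow} gives
$M(t)\leq\|\rho(0)\|+C\eps M(t)+C\int_0^tM$. So $M(T)\leq C$ by Gronwall's
lemma, and we conclude by \eqref{slow} and Lemma~\ref{Lm_contr}.

For the last assertion, note that $N_\eta\geq N_*$ means
$(N_\eta-1)\mu\geq\min(\mu,1-2\mu)$, and that the $l^1$ norm dominates the $l^2$
norm.
\end{proof}

\section{Failure of the estimate below the threshold}
\label{Sec_counter}

Frequencies which come very close to a resonance are absent from $\Psidom$, but
they still transfer population. We show this with a lacunary series along good
rational approximations, a usual device in small divisor problems (see
\cite{TZZ} and its references).

\begin{proposition}
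\label{Pr_counter}
Let $0<\mu<1/2$, $p>0$ and $2\mu/p<N<N_*$. There is a two-level system which
satisfies all the hypotheses of \cite{BCDG} with $N_\eta=N$, and for which
\eqref{goal} fails for every $T>0$.
\end{proposition}

\begin{proof}
Choose successively $\sigma$, $q$ and $\eta>0$ such that
\[
\max(N,1)<\sigma<N_*,\qquad\max(N,1,2\mu\sigma)<q<\sigma,\qquad(1+\eta)q<\sigma.
\]
Take $\omega(1)=0$, $\omega(2)=1$, $\delta=0$, $W=0$, $\gamma(1,2)=1$,
$V=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\rho(0)={\rm diag}(1,0)$. Let $r=2$ and $\omega=(1,\sqrt2)$.
Hypothesis~\ref{H_dioph} holds because $|a+b\sqrt2|\geq(|a|+|b|\sqrt2)^{-1}$ for
$(a,b)\in\Z^2\setminus\{0\}$. With $d_j:=(\sqrt2-1)^j$, define the bounded wave
\[
\phi(\tau):=2\sum_{j\geq1}d_j^{\sigma/2}\cos\big((1+d_j)\tau\big).
\]
We have $d_j=a_j+b_j\sqrt2$ for integers with $|a_j|+|b_j|\sqrt2=1/d_j$. The
non-zero Fourier coefficients thus have indices $\pm(1+a_j,b_j)$, and
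\[
\sum_\alpha w(\alpha)^q|\phi_\alpha|^2\leq C\sum_jd_j^{\,\sigma-(1+\eta)q}<\infty.
\]
This gives Hypothesis~\ref{H_decay} with $N_\eta=N$. It also gives Hypothesis~3
of \cite{BCDG}, which is the same condition with exponent $1$. The remaining
assumptions there are trivial for this system.

No frequency of $\phi$ equals $\pm1$. Hence $\Psidom=0$ and $\rhodom(t,2)=0$. On
the other hand, keeping in \eqref{psi} one frequency $1+d_j$ with
$(\sqrt2-1)h\leq d_j\leq h$, we get $\Psi(1,2)\geq ch^{\sigma-1}$. By
Proposition~\ref{Pr_ave},
\[
\rhod(T,2)=\tfrac12\big(1-e^{-2T\Psi(1,2)}\big)+O(\eps^{1-2\mu}+\eps^{q/2-\mu}).
\]
The first term is at least $c\eps^{(\sigma-1)\mu}$. By the choice of $\sigma$
and $q$, the exponent $(\sigma-1)\mu$ is smaller than each of $\mu$, $1-2\mu$
and $q/2-\mu$. Therefore $\rhod(T,2)/(\eps^\mu+\eps^{1-2\mu})\to\infty$ as
$\eps\to0$.
\end{proof}

\section{Appendix: contractivity of rate equations}

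\begin{proof}[Proof of Lemma~\ref{Lm_contr}]
The moduli of the entries in any column of $A\op$ add up to at most $2[A]$,
which is the first claim. If $A\geq0$ and $a:=[A]$, the matrix $A\op+a\,{\rm Id}$
has non-negative entries, and each of its columns has sum $a$. Its norm on $l^1$
is therefore $a$, and $\|e^{tA\op}\|\leq e^{-ta}e^{ta}=1$. The last claim
follows from
\[
e^{tA\op}-e^{tB\op}=\int_0^te^{(t-s)A\op}(A-B)\op\,e^{sB\op}\,ds.\qedhere
\]
\end{proof}

\begin{thebibliography}{BCDG04}

\bibitem[BCD04]{BCD}
B.~Bid\'egaray-Fesquet, F.~Castella, and P.~Degond.
\newblock From Bloch model to the rate equations.
\newblock {\em Discrete Contin. Dyn. Syst.}, 11:1--26, 2004.

\bibitem[BCDG04]{BCDG}
B.~Bid\'egaray-Fesquet, F.~Castella, E.~Dumas, and M.~Gisclon.
\newblock From Bloch model to the rate equations II: the case of almost
degenerate energy levels.
\newblock arXiv:math/0403298, 2004. Our numbering and comments refer to this
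version.

\bibitem[BFGY26]{BFGY}
D.~Burgarth, P.~Facchi, G.~Gramegna, and K.~Yuasa.
\newblock Rotating-wave and secular approximations for open quantum systems.
\newblock arXiv:2603.26606, 2026.

\bibitem[BJT23]{BJT}
B.~Bid\'egaray-Fesquet, C.~Jourdana, and L.~Tr\'emant.
\newblock Multi-frequency averaging and uniform accuracy towards numerical
approximations for a Bloch model.
\newblock arXiv:2308.00372, 2023.

\bibitem[CD10]{CD}
F.~Castella and E.~Dumas.
\newblock High frequency behaviour of the Maxwell-Bloch model with relaxations:
convergence to the Schr\"odinger-Boltzmann system.
\newblock arXiv:1007.4342, 2010.

\bibitem[DY18]{DY}
S.~Das and J.A. Yorke.
\newblock Super convergence of ergodic averages for quasiperiodic orbits.
\newblock {\em Nonlinearity}, 31:491--501, 2018.

\bibitem[MABL13]{MABL}
C.~Majenz, T.~Albash, H.-P. Breuer, and D.A. Lidar.
\newblock Coarse-graining can beat the rotating wave approximation in quantum
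Markovian master equations.
\newblock arXiv:1303.6580, 2013.

\bibitem[ML19]{ML}
E.~Mozgunov and D.~Lidar.
\newblock Completely positive master equation for arbitrary driving and small
level spacing.
\newblock arXiv:1908.01095, 2019.

\bibitem[R\"us75]{Ru}
H.~R\"ussmann.
\newblock On optimal estimates for the solutions of linear partial differential
equations of first order with constant coefficients on the torus.
\newblock In {\em Dynamical Systems, Theory and Applications}, Lecture Notes in
Physics 38, pages 598--624. Springer, 1975.

\bibitem[SV85]{SV}
J.A. Sanders and F.~Verhulst.
\newblock {\em Averaging Methods in Nonlinear Dynamical Systems}.
\newblock Applied Mathematical Sciences 59. Springer, 1985.

\bibitem[TZZ26]{TZZ}
S.N.T. Tu, J.~Zhang, and S.~Zhu.
\newblock Convergence rate of Birkhoff average for toral quasi-periodic
rotations and applications.
\newblock arXiv:2608.02489, 2026.

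\bibitem[Zwa60]{Zw}
R.~Zwanzig.
\newblock Ensemble method in the theory of irreversibility.
\newblock {\em J. Chem. Phys.}, 33:1338--1341, 1960.

\end{thebibliography}
\end{document}
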